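\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\widehat{\mathsf{df}}}
\newcommand{\Rem}{\mathrm{Rem}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\title[A short proof of the out-of-sample error estimate]{A short proof of the out-of-sample error estimate for M-estimators with convex penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
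In linear regression with Gaussian covariates and $p/n\le\gamma$, a theorem of Bellec estimates the out-of-sample error of a convex penalized $M$-estimator at rate $n^{-1/2}$. It covers strongly convex penalties, strongly convex losses, the Lasso and the Huber Lasso. We give one short proof for all these cases, under the original assumptions. The proof rests on two exact identities. The first is the equality of the mixed partial derivatives of the optimal value, which turns derivatives in the design into derivatives in the response. The second writes the leading error term as a single Gaussian divergence plus a remainder of $L^1$ norm at most $3$. They replace the differentiability theory and the $\chi^2$ type inequality of the original proof. The argument also upgrades the error bounds from $L^1$ to $L^2$.

\smallskip\noindent\emph{Keywords:} M-estimators, out-of-sample error, Stein's formula, envelope theorem, Huber Lasso.
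\end{abstract}
\maketitle

\section{Introduction}

The data $(X,y)$ follow the linear model
\[
y=X\beta+\eps ,
\]
in which the rows $x_1,\dots,x_n$ of $X\in\R^{n\times p}$ are independent $N(0,\Sigma)$ vectors. The noise $\eps$ is independent of $X$ and need not have any moments. Given a convex loss $\rho:\R\to\R$ and a convex penalty $g:\R^p\to\R$, let
\begin{equation}\label{eq:M}
\hat\beta\in\argmin_{b\in\R^p}\Big(\frac1n\sum_{i=1}^n\rho(y_i-x_i^\top b)+g(b)\Big),
\qquad \psi=\rho'(y-X\hat\beta)\in\R^n,
\end{equation}
with $\rho'$ applied to each coordinate. The main theorem of \cite{B23} says that, when $p/n$ is bounded, the out-of-sample error $\|\Sigma^{1/2}(\hat\beta-\beta)\|^2$ is estimated at rate $n^{-1/2}$ by
\begin{equation}\label{eq:Rhat}
\hat R=\frac{(2\df-p)\|\psi\|^2+\|\Sigma^{-1/2}X^\top\psi\|^2}{(\Tr V)^2},
\qquad V=\frac{\partial\psi}{\partial y},\qquad \df=\Tr\frac{\partial X\hat\beta}{\partial y}.
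\end{equation}
Our purpose is to give a simpler proof of that theorem.

For the square loss, special cases of \eqref{eq:Rhat} go back to \cite{Leeb} (least squares) and \cite{BEM,MM} (the Lasso). The proof in \cite{B23} has two main components. One is a formula for the derivatives of $\hat\beta$ in $X$, in terms of an implicitly defined $p\times p$ matrix; it is a variant of \cite[Theorem 1]{BS}. The other is a $\chi^2$ type inequality for dependent variables \cite[\S7]{B23}. Later work builds on these tools. The derivative formula is extended to single-index models in \cite{Bobs}. The $p\times p$ matrix is given an explicit counterpart in \cite{B26}, in order to analyze approximate leave-one-out. Both components are used in \cite{BK} for unregularized robust regression. We are not aware of another proof of the full theorem.

\subsection*{Contributions}
Compared with \cite{B23}, the proof below makes four simplifications.
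\begin{enumerate}
\item \emph{No $p\times p$ matrix.} The only derivative formula we need says that mixed partial derivatives of the optimal value of \eqref{eq:M} commute (Lemma~\ref{lem:grad}). The optimality conditions are not differentiated, and $\rho''$ never appears. In particular no chain rule for nonsmooth $\rho'$ is needed.
\item \emph{No $\chi^2$ type inequality.} In \cite[\S7]{B23}, that inequality comes from a covariance formula for each pair of columns of the design, and it is then combined with a second moment bound. Here the pointwise identity \eqref{eq:key} reduces the whole error to the classical variance bound for a Gaussian divergence.
\item \emph{No normalization to differentiate.} Given the noise, the random denominator in the theorem is comparable to a constant on an event of high probability. We can therefore work with $\psi$ itself.
\item \emph{One argument for all cases.} For the Lasso and the Huber Lasso, only a sparsity bound and a rank count have to be added. Closed-form Jacobians, general position of the design and strictness of the optimality conditions are not used.
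\end{enumerate}
Several ideas are kept from \cite{B23}: the functional $T$ in \eqref{eq:T}, centering by the conditional expectation over one column, the monotonicity computation \eqref{eq:Q}, the use of Kirszbraun's theorem, and the outline of the sparsity bound in Section~\ref{sec:l1}. No result of that paper is assumed.

\subsection*{Organization}
Section~\ref{sec:main} states the theorem and derives it from four ingredients. Those that concern $M$-estimators are proved in Section~\ref{sec:der} and the probabilistic one in Section~\ref{sec:gauss}. Section~\ref{sec:l1} supplies the steps specific to the $\ell_1$ penalty.

\subsection*{Notation and classical tools}
The Euclidean, operator and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_{op}$ and $\|\cdot\|_F$. The number of nonzero entries is $\|\cdot\|_0$, the least singular value is $s_{\min}$, and $[n]=\{1,\dots,n\}$. Lipschitz constants of functions of a matrix refer to $\|\cdot\|_F$. The letter $C$ stands for a positive constant that may change at each occurrence. It depends only on the constants in the relevant case of Assumption~\ref{as:pen}.

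We use Rademacher's theorem, and Kirszbraun's theorem \cite[2.10.43]{Fed}: a Lipschitz map from a subset of a Euclidean space into a Euclidean space extends to the whole space with the same constant. We use the Gaussian Poincar\'e inequality $\E\|f(x)-\E f(x)\|^2\le\E\|\nabla f(x)\|_F^2$, for standard normal $x$ and Lipschitz $f$ \cite[Theorem 3.20]{BLM}. Finally, if $\Gamma\in\R^{m\times k}$ has iid $N(0,1)$ entries and $t\ge0$, then \cite[Theorem II.13]{DS}
\begin{equation}\label{eq:DS}
\PP\big(\|\Gamma\|_{op}\ge\sqrt m+\sqrt k+t\big)\le e^{-t^2/2},\qquad
\PP\big(s_{\min}(\Gamma)\le\sqrt m-\sqrt k-t\big)\le e^{-t^2/2}\quad(m\ge k).
\end{equation}

\section{Main result}\label{sec:main}

\subsection{Assumptions}
The hypotheses are those of \cite[\S2.1]{B23}.

\begin{assumption}[Loss and distribution]\label{as:base}
The loss $\rho$ is convex with a $1$-Lipschitz derivative. The covariance $\Sigma$ is invertible, and $(X,y)$ has a Lebesgue density.
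\end{assumption}

\begin{assumption}[Penalty]\label{as:pen}
We have $p/n\le\gamma$, and one of the following holds.
\begin{enumerate}
\item[(i)] For some $\mu>0$, $(d-d')^\top(b-b')\ge\mu\|\Sigma^{1/2}(b-b')\|^2$ whenever $d\in\partial g(b)$, $d'\in\partial g(b')$.
\item[(ii)] $\gamma<1$ and, for some $\mu_\rho>0$, $(s-t)(\rho'(s)-\rho'(t))\ge\mu_\rho(s-t)^2$ for all $s,t\in\R$.
\item[(iii)] $\Sigma$ has unit diagonal and condition number at most $\varphi$, and $g(b)=n^{-1/2}\lambda\|b\|_1$ with $\lambda\ge\sigma\lambda_*$. There is a set $O\subset[n]$ with $|O|+\|\beta\|_0\le s_*n$ such that $(\eps_i)_{i\notin O}$ are iid $N(0,\sigma^2)$. Moreover, either
\begin{enumerate}
\item[(a)] $\rho(t)=t^2/2$ and $O=\emptyset$, or
\item[(b)] $\rho(t)=\int_0^{|t|}\min(s,\lambda_H)\,ds$ is the Huber loss, with $\lambda/\lambda_H=a_*>0$.
\end{enumerate}
Here $s_*>0$ is small enough and $\lambda_*$ is large enough, in terms of $(\varphi,\gamma)$ in case (a) and of $(\varphi,\gamma,a_*)$ in case (b).
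\end{enumerate}
\end{assumption}

\subsection{Coordinates and Jacobians}
Put
\[
Z=X\Sigma^{-1/2},\qquad h=\Sigma^{1/2}(\hat\beta-\beta),\qquad r=y-X\hat\beta=\eps-Zh,\qquad N=(\|\psi\|^2+n\|h\|^2)^{1/2}.
\]
The matrix $Z=(z_{ij})$ has iid $N(0,1)$ entries, and its columns are denoted by $z_1,\dots,z_p$. With $G(u)=ng(\beta+\Sigma^{-1/2}u)$, the vector $h$ attains the minimum
\begin{equation}\label{eq:F}
F(\eps,Z)=\min_{u\in\R^p}\Big(\sum_{i=1}^n\rho\big(\eps_i-(Zu)_i\big)+G(u)\Big),
\qquad\text{so that}\qquad Z^\top\psi\in\partial G(h).
\end{equation}
Minimizers exist by coercivity, once we discard in case (ii) the null set where $Z$ has rank less than $p$. We regard $h$ and $\psi$ as functions of $(\eps,Z)$. This pair has a density, so what holds almost everywhere holds almost surely. For fixed $Z$, derivatives in $y$ and in $\eps$ coincide. Hence
\[
V=\partial\psi/\partial\eps,\qquad \df=\Tr(ZB)\quad\text{where}\quad B=\partial h/\partial\eps\in\R^{p\times n}.
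\]

\subsection{Statement}
Define
\begin{equation}\label{eq:xi}
\Rem=\frac{\|h\|^2-\hat R}{\|\psi\|^2/n+\|h\|^2},\qquad
\xi=\Big(\frac{\Tr V}{n}\Big)^2\Rem=\frac{(\Tr V)^2\|h\|^2-(2\df-p)\|\psi\|^2-\|Z^\top\psi\|^2}{nN^2}.
\end{equation}
The last expression defines $\xi$ also when $\Tr V=0$. If $N=0$, its numerator vanishes and we set $\xi=\Rem=0$.

\begin{theorem}[{\cite[Theorem 2.1]{B23}}]\label{thm:main}
Let Assumption~\ref{as:base} hold.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{as:pen}(i), $\E|(\frac1n\Tr V)^2\Rem|\le C(\mu,\gamma)n^{-1/2}$.
\item[(ii)] Under Assumption~\ref{as:pen}(ii), $\E|\Rem|\le C(\mu_\rho,\gamma)n^{-1/2}$, and $\frac1n\Tr V\ge\mu_\rho(1-\gamma)$ almost surely.
\item[(iii)] Under Assumption~\ref{as:pen}(iii), there is an event $\Omega$ with $\PP(\Omega^c)\le Ce^{-n/C}$ on which $\frac1n\Tr V\ge\frac89$, and $\E[1_\Omega|\Rem|]\le C(\varphi,\gamma,a_*)n^{-1/2}$.
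\end{enumerate}
\end{theorem}

\subsection{Proof ingredients}
For a locally Lipschitz function $f$ of $Z$ with values in $\R^n$, let $J_j=\partial f/\partial z_j\in\R^{n\times n}$, with entries $(J_j)_{li}=\partial f_l/\partial z_{ij}$, and let
\begin{equation}\label{eq:T}
T(f)=\sum_{j=1}^p\Big\{(z_j^\top f)^2-\|f\|^2-(\Tr J_j)^2-2z_j^\top J_jf\Big\}.
\end{equation}
The first ingredient does not involve $M$-estimators.

\begin{proposition}\label{prop:gauss}
If $f:\R^{n\times p}\to\R^n$ is $n^{-1/2}$-Lipschitz and $\|f\|\le1$, then $T(f)=T_1+T_2$ with $\E T_1^2\le C(n+p)$ and $\E|T_2|\le3$. Here $C$ is an absolute constant.
\end{proposition}

The other three hold under Assumptions~\ref{as:base} and \ref{as:pen}. Given two points $(\eps,Z)$ and $(\tilde\eps,\tilde Z)$, and any choice of minimizers at these points, we write $\Delta a=\tilde a-a$ for the increment of a quantity $a$.

\begin{proposition}\label{prop:stab}
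There is an open set $\cU\subset\R^n\times\R^{n\times p}$ with $\PP((\eps,Z)\notin\cU)\le Ce^{-n/C}$ such that $\|Z\|_{op}<(2+\sqrt\gamma)\sqrt n$ on $\cU$ and, for any two points of $\cU$,
\begin{equation}\label{eq:stab}
\big(\|\Delta\psi\|^2+n\|\Delta h\|^2\big)^{1/2}\le C\big(\|\Delta\eps\|+n^{-1/2}N\|\Delta Z\|_{op}\big).
\end{equation}
\end{proposition}

By \eqref{eq:stab}, on $\cU$ the minimizer is unique and $N$ is locally bounded. So $(\psi,h)$ is locally Lipschitz on $\cU$, and $\|B\|_{op}\le Cn^{-1/2}$ there. Let $\Omega$ be the event that $(\eps,Z)$ is a point of $\cU$ at which $(\psi,h)$ is differentiable. Rademacher's theorem gives $\PP(\Omega^c)\le Ce^{-n/C}$.

\begin{proposition}\label{prop:range}
Almost surely $\|V\|_{op}\le1$ and, in cases (i) and (ii), $|\df|\le C(n+\sqrt n\|Z\|_{op})$. The lower bounds on $\Tr V$ in Theorem~\ref{thm:main}(ii) and (iii) hold.
\end{proposition}

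\begin{lemma}\label{lem:grad}
Almost everywhere on $\cU$, we have $\partial\psi_l/\partial z_{ij}=-V_{il}h_j-\psi_iB_{jl}$ for all $i,l\in[n]$ and $j\in[p]$.
\end{lemma}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: reduction to $T(\psi)$.} For $f=\psi$, Lemma~\ref{lem:grad} gives, almost surely on $\Omega$,
\[
\Tr J_j=-(\Tr V)h_j-(B\psi)_j,\qquad \sum_{j=1}^pz_j^\top J_j\psi=-\psi^\top VZh-\df\,\|\psi\|^2 .
\]
Substituting in \eqref{eq:T} and comparing with \eqref{eq:xi},
\begin{equation}\label{eq:alg}
nN^2\xi+T(\psi)=2\psi^\top VZh-2(\Tr V)\,h^\top B\psi-\|B\psi\|^2 .
\end{equation}
Each term on the right is at most $CN^2$ in absolute value. Indeed $\|\psi\|\le N$, $\|h\|\le n^{-1/2}N$, $\|V\|_{op}\le1$, $\|Z\|_{op}\le C\sqrt n$ and $\|B\|_{op}\le Cn^{-1/2}$.

\emph{Step 2: conditioning on the noise.} Fix $\eps$ such that the open set $U=\{Z:(\eps,Z)\in\cU\}$ is not empty. Any two of its points satisfy $\|\Delta Z\|_{op}\le C\sqrt n$, so \eqref{eq:stab} and the triangle inequality give $\tilde N\le CN$. With $m=\inf_UN$, this means that
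\[
m\le N\le Cm\qquad\text{on }U.
\]
If $m=0$, then $\xi=0$ on $U$. Otherwise, by \eqref{eq:stab} again, there is a constant $L\le C$ such that $\psi/(Lm)$ is $n^{-1/2}$-Lipschitz on $U$ and has norm at most $1$. Extend it by Kirszbraun's theorem and compose with the projection onto the unit ball. The resulting map $f$ satisfies the hypotheses of Proposition~\ref{prop:gauss}. Since $U$ is open, $T(\psi)=L^2m^2T(f)$ almost everywhere on $U$. Dividing \eqref{eq:alg} by $N^2\ge m^2$ gives
\begin{equation}\label{eq:point}
n|\xi|\le C(|T_1|+|T_2|+1)\qquad\text{almost surely on }U.
\end{equation}
Given $\eps$, the matrix $Z$ is still standard normal. Integrating in $Z$ and then in $\eps$, we get
\begin{equation}\label{eq:onOmega}
\E[1_\Omega|\xi|]\le Cn^{-1/2}.
\end{equation}

\emph{Step 3: conclusion.} In cases (i) and (ii), Proposition~\ref{prop:range} and \eqref{eq:xi} give $|\xi|\le C(1+\|Z\|_{op}^2/n)$ almost surely. Thus $\E\xi^4\le C$ by \eqref{eq:DS}, and $\E[1_{\Omega^c}|\xi|]\le C\,\PP(\Omega^c)^{1/2}\le Cn^{-1/2}$. So \eqref{eq:onOmega} holds without the indicator in these two cases, which proves (i). Parts (ii) and (iii) follow from $\Rem=(n/\Tr V)^2\xi$ and the lower bounds on $\Tr V$.
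\end{proof}

\begin{remark}[Second moments]
All three error bounds hold with the $L^2$ norm in place of the $L^1$ norm. On $\Omega$ we have $|\df|\le n\|ZB\|_{op}\le Cn$, hence $|\xi|\le C$. Multiplying \eqref{eq:point} by $|\xi|$ then gives $n\xi^2\le\frac12n\xi^2+C(T_1^2/n+|T_2|+1)$, so $\E[1_\Omega\xi^2]\le C/n$. In cases (i) and (ii), the bound $\E\xi^4\le C$ takes care of $\Omega^c$.
\end{remark}

\section{Derivatives of $M$-estimators}\label{sec:der}

\subsection{Lipschitz bounds}
Consider two points $(\eps,Z)$, $(\tilde\eps,\tilde Z)$ and put $v=\Delta\eps-(\Delta Z)h$. Then $\Delta r=v-\tilde Z\Delta h$ and $\Delta(Z^\top\psi)=\tilde Z^\top\Delta\psi+(\Delta Z)^\top\psi$. Therefore
\begin{equation}\label{eq:Q}
Q:=(\Delta\psi)^\top\Delta r+(\Delta h)^\top\Delta(Z^\top\psi)=(\Delta\psi)^\top v+\psi^\top(\Delta Z)\Delta h .
\end{equation}
Since $\rho'$ is nondecreasing and $1$-Lipschitz, $(\Delta\psi)^\top\Delta r\ge\|\Delta\psi\|^2$. Since $\partial G$ is monotone, \eqref{eq:F} gives $(\Delta h)^\top\Delta(Z^\top\psi)\ge0$. Using also the strong convexity assumptions, we obtain
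\begin{equation}\label{eq:lower}
Q\ge\|\Delta\psi\|^2\ \text{ always},\qquad Q\ge n\mu\|\Delta h\|^2\ \text{ in case (i)},\qquad Q\ge\mu_\rho\|\Delta r\|^2\ \text{ in case (ii)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
To obtain \eqref{eq:stab} it is enough that any two points of $\cU$ satisfy
\begin{equation}\label{eq:curv}
n\|\Delta h\|^2\le C(Q+\|v\|^2).
\end{equation}
Indeed, let $D$ be the left side of \eqref{eq:stab} and let $t=\|\Delta\eps\|+n^{-1/2}N\|\Delta Z\|_{op}$. Then $\|v\|\le t$, and $Q\le2tD$ by \eqref{eq:Q}. So \eqref{eq:lower} and \eqref{eq:curv} give $D^2\le C(tD+t^2)$, that is, $D\le Ct$.

In case (i), take $\cU=\{\|Z\|_{op}<(2+\sqrt\gamma)\sqrt n\}$; then \eqref{eq:curv} follows from \eqref{eq:lower}. In case (ii), add the condition $s_{\min}(Z)>\frac12(1-\sqrt\gamma)\sqrt n$. Then $\sqrt n\|\Delta h\|\le C\|\tilde Z\Delta h\|=C\|v-\Delta r\|$, and \eqref{eq:curv} again follows from \eqref{eq:lower}. In both cases \eqref{eq:DS} gives the probability bound. For case (iii), the set $\cU$ is defined and \eqref{eq:curv} is checked in Section~\ref{sec:l1}.
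\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
Take $\tilde Z=Z$. Then $\|\Delta\psi\|^2\le Q=(\Delta\psi)^\top\Delta\eps$. Hence $\eps\mapsto\psi$ is $1$-Lipschitz, $\|V\|_{op}\le1$, and $Q\le\|\Delta\eps\|^2$. By \eqref{eq:lower}, the map $\eps\mapsto Zh=\eps-r$ is Lipschitz, with constant $\|Z\|_{op}/\sqrt{n\mu}$ in case (i) and $1+\mu_\rho^{-1/2}$ in case (ii). Its divergence $\df$ is at most $n$ times this constant in absolute value.

In case (ii), let $P$ be the orthogonal projection onto $\ker Z^\top$. Since $P\Delta r=P\Delta\eps$, \eqref{eq:lower} gives $(\Delta\psi)^\top\Delta\eps\ge\mu_\rho\|P\Delta\eps\|^2$. Thus $x^\top Vx\ge\mu_\rho x^\top Px$ for all $x\in\R^n$, and $\Tr V\ge\mu_\rho(n-p)$. The lower bound in case (iii) is proved in Section~\ref{sec:l1}.
\end{proof}

\subsection{Gradient identity}
We compute the gradient of $F$ by the envelope argument of \cite{Dan}. The conclusion is then a reciprocity relation, of the same kind as Maxwell's relations in thermodynamics.

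\begin{proof}[Proof of Lemma~\ref{lem:grad}]
Write $\omega=(\eps,Z)$, and let $\ell(u,\omega)$ be the sum of the losses in \eqref{eq:F}. For $\omega,\tilde\omega\in\cU$, use each minimizer as a competitor in the other problem. The penalty cancels, leaving
\[
\ell(\tilde h,\tilde\omega)-\ell(\tilde h,\omega)\le F(\tilde\omega)-F(\omega)\le\ell(h,\tilde\omega)-\ell(h,\omega).
\]
The function $\ell$ is $C^1$, and $\tilde h\to h$ as $\tilde\omega\to\omega$. So $F$ is differentiable on $\cU$ with gradient $\nabla_\omega\ell(h,\omega)$:
\[
\frac{\partial F}{\partial\eps_l}=\psi_l,\qquad\frac{\partial F}{\partial z_{ij}}=-\psi_ih_j .
\]
These functions are locally Lipschitz, so their pointwise derivatives agree almost everywhere with their distributional derivatives. Distributional derivatives commute, and therefore
\[
\frac{\partial\psi_l}{\partial z_{ij}}=-\frac{\partial(\psi_ih_j)}{\partial\eps_l}=-V_{il}h_j-\psi_iB_{jl}\qquad\text{almost everywhere on }\cU.\qedhere
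\]
\end{proof}

\section{An identity for functions of a standard normal matrix}\label{sec:gauss}

Let $x\sim N(0,I_k)$. The Gaussian divergence of a locally Lipschitz field $\Phi:\R^k\to\R^k$ is $\delta(\Phi)=x^\top\Phi-\Tr\nabla\Phi$. For scalar $\phi$ it obeys the product rule $\delta(\phi\Phi)=\phi\,\delta(\Phi)-\Phi^\top\nabla\phi$. It also satisfies the classical bound \cite{Stein,BZ}
\begin{equation}\label{eq:stein}
\E\,\delta(\Phi)^2\le\E\|\Phi\|^2+\E\|\nabla\Phi\|_F^2 .
\end{equation}
We recall the reason. For smooth compactly supported $\Phi$ we have $\partial_i\delta(\Phi)=\Phi_i+\delta(\partial_i\Phi)$, so two integrations by parts give $\E\,\delta(\Phi)^2=\E\|\Phi\|^2+\E\Tr[(\nabla\Phi)^2]$. The general case follows by truncation, mollification and Fatou's lemma.

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Let $\delta_j$ be the Gaussian divergence in the variable $z_j$. Let $\bar f_j$ be the conditional expectation of $f$ given all columns except $z_j$, and define
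\[
q_j=f-\bar f_j,\qquad \Phi_j=2(z_j^\top q_j)f+(z_j^\top\bar f_j)\bar f_j .
\]

\emph{The identity.} Fix $j$ and put $s=z_j^\top f$, $t=z_j^\top q_j$, $d=\Tr J_j$. As $\bar f_j$ does not depend on $z_j$, we have $\partial q_j/\partial z_j=J_j$ and $\delta_j(q_j)=t-d$. The product rule gives
\[
\delta_j(tf)=t(s-d)-f^\top q_j-z_j^\top J_jf,\qquad
\delta_j\big((z_j^\top\bar f_j)\bar f_j\big)=(s-t)^2-\|f-q_j\|^2 .
\]
Add twice the first equation to the second:
\[
\delta_j(\Phi_j)=\big\{s^2-\|f\|^2-d^2-2z_j^\top J_jf\big\}+(t-d)^2-\|q_j\|^2 .
\]
The expression in braces is the $j$th term of \eqref{eq:T}. View $\Phi=(\Phi_1,\dots,\Phi_p)$ as a field on $\R^{n\times p}$, so that $\delta(\Phi)=\sum_j\delta_j(\Phi_j)$. Summing over $j$ yields
\begin{equation}\label{eq:key}
T(f)=\delta(\Phi)+\sum_{j=1}^p\big(\|q_j\|^2-\delta_j(q_j)^2\big)=:T_1+T_2 .
\end{equation}

\emph{The two bounds.} Below, $\nabla$ is the Jacobian in all the entries of $Z$. Each $a\in\{f,\bar f_j\}$ satisfies $\|a\|\le1$ and $\|\nabla a\|_{op}\le n^{-1/2}$. Since $\nabla a$ has $n$ rows, $\|\nabla a\|_F\le1$.

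The Poincar\'e inequality in $z_j$ gives $\E\|q_j\|^2\le\E\|J_j\|_F^2$. Then \eqref{eq:stein} in $z_j$ gives $\E\,\delta_j(q_j)^2\le2\E\|J_j\|_F^2$. As $\sum_j\|J_j\|_F^2=\|\nabla f\|_F^2\le1$, we get $\E|T_2|\le3$.

Next, $\Phi_j$ is a combination, with coefficients $2,-2,1$, of three fields $(z_j^\top a)b$ with $a,b\in\{f,\bar f_j\}$. Each satisfies
\[
\|(z_j^\top a)b\|\le|z_j^\top a|,\qquad \big\|\nabla[(z_j^\top a)b]\big\|_F\le|z_j^\top a|+1+n^{-1/2}\|z_j\| .
\]
Now $\sum_j(z_j^\top f)^2\le\|Z\|_{op}^2$, $\E(z_j^\top\bar f_j)^2=\E\|\bar f_j\|^2\le1$ and $\E\|z_j\|^2=n$. So \eqref{eq:stein} on $\R^{n\times p}$, followed by \eqref{eq:DS}, gives $\E T_1^2\le C(\E\|Z\|_{op}^2+p)\le C(n+p)$.
\end{proof}

\section{Lasso and Huber Lasso}\label{sec:l1}

Under Assumption~\ref{as:pen}(iii), it remains to construct $\cU$, to check \eqref{eq:curv} and to bound $\Tr V$ from below. We use the standard description of the Huber Lasso as a Lasso with $n$ extra variables; see for example \cite{DT}. Let $\zeta$ be the vector $\eps$ with its entries in $O$ set to zero. In case (b), define
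\[
M=[\,X\mid a_*\sqrt n\,I_n\,],\qquad \hat w=\Big(\hat\beta,\frac{r-\psi}{a_*\sqrt n}\Big),\qquad w^*=\Big(\beta,\frac{\eps-\zeta}{a_*\sqrt n}\Big).
\]
In case (a), omit the second block of $M$, $\hat w$ and $w^*$, here and below. In both cases
\begin{equation}\label{eq:lasso}
y=Mw^*+\zeta,\qquad\|w^*\|_0\le s_*n,\qquad\psi=y-M\hat w,\qquad M^\top\psi\in\lambda\sqrt n\,\partial\|\hat w\|_1 .
\end{equation}
The first block of the inclusion is the optimality condition for \eqref{eq:M}. The second holds because $\psi_i$ is $r_i$ clipped to $[-\lambda_H,\lambda_H]$ and $a_*\lambda_H=\lambda$. In particular $\hat w$ is supported on the equicorrelation set \cite{Tib}
\[
\cE=\{k:|(M^\top\psi)_k|=\lambda\sqrt n\}.
\]

Fix $\kappa=\kappa(\gamma)\in(0,\frac19]$ such that $(e(1+\gamma)/\kappa)^\kappa\le e^{1/64}$. Let $\cU$ be the open set on which
\begin{equation}\label{eq:U}
\|Z\|_{op}<(2+\sqrt\gamma)\sqrt n,\qquad\|\zeta\|<2\sigma\sqrt n,\qquad s_{\min}(X_{H^c,S})>\tfrac14\sqrt{n/\varphi}
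\end{equation}
for all $H\subset[n]$ and nonempty $S\subset[p]$ with $|H|+|S|\le\kappa n$. Each of the first two conditions fails with probability at most $e^{-n/2}$, by \eqref{eq:DS} and the Chernoff bound for $\chi^2_n$. For the third, note that the spectrum of $\Sigma$ lies in $[1/\varphi,\varphi]$, that $X_{H^c,S}\Sigma_{S,S}^{-1/2}$ is standard normal, and that $\sqrt{n-|H|}-\sqrt{|S|}\ge\sqrt n/2$. By \eqref{eq:DS}, a given pair $(H,S)$ fails with probability at most $e^{-n/32}$. There are at most $\sum_{k\le\kappa n}\binom{n+p}{k}\le(e(1+\gamma)/\kappa)^{\kappa n}\le e^{n/64}$ pairs. Hence $\PP((\eps,Z)\notin\cU)\le3e^{-n/64}$.

\begin{lemma}\label{lem:sparse}
At every point of $\cU$, and for every minimizer, $|\cE|\le\kappa n/2$ and
\begin{equation}\label{eq:sparse}
\sqrt n\|w\|\le C\|Mw\|\qquad\text{whenever }\|w\|_0\le\kappa n .
\end{equation}
\end{lemma}

\begin{proof}
On $\cU$ we have $\|X\|_{op}\le\|M\|_{op}\le C\sqrt n$. Let $w=(b,\theta)$ with $\|w\|_0\le\kappa n$. Deleting the rows in the support of $\theta$ and using \eqref{eq:U} gives $\sqrt n\|b\|\le C\|Mw\|$. Also $a_*\sqrt n\|\theta\|\le\|Mw\|+\|Xb\|$, and \eqref{eq:sparse} follows.

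For an arbitrary $w$, let $w'$ retain the entries larger than $\|w\|_1/(\kappa n)$ in absolute value. Then $\|w'\|_0\le\kappa n$ and $\|w-w'\|\le\|w\|_1/\sqrt{\kappa n}$. Applying \eqref{eq:sparse} to $w'$, we find a constant $K\ge1$, independent of $s_*$ and $\lambda_*$, such that
\begin{equation}\label{eq:all}
\|M\|_{op}\le K\sqrt n\qquad\text{and}\qquad\sqrt n\|w\|\le K(\|Mw\|+\|w\|_1)\quad\text{for all }w .
\end{equation}
Put $\eta=\sqrt\kappa/(3K)<1$. The requirements on the constants of Assumption~\ref{as:pen}(iii) are $s_*\le\eta^2/(4K^2)$ and $\lambda_*\ge4/\eta$.

Let $u=\hat w-w^*$, so that $Mu=\zeta-\psi$. By \eqref{eq:lasso} and \eqref{eq:all},
\[
\frac{\psi^\top Mu}{\lambda\sqrt n}\ge\|\hat w\|_1-\|w^*\|_1\ge\|u\|_1-2\sqrt{s_*n}\,\|u\|\ge-\eta\|Mu\| .
\]
Hence $\|Mu\|^2=(\zeta-\psi)^\top Mu\le(\|\zeta\|+\eta\lambda\sqrt n)\|Mu\|$. It follows that $\|\psi\|\le2\|\zeta\|+\eta\lambda\sqrt n\le2\eta\lambda\sqrt n$. Finally,
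\[
|\cE|\le\frac{\|M^\top\psi\|^2}{\lambda^2n}\le4K^2\eta^2n\le\frac{\kappa n}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab} in case (iii)]
For two points of $\cU$, Lemma~\ref{lem:sparse} gives $\|\Delta\hat w\|_0\le\kappa n$. The relation $\Delta r=v-\tilde Z\Delta h$ can be rewritten as $\tilde M\Delta\hat w=v-\Delta\psi$. By \eqref{eq:sparse} and \eqref{eq:lower},
\[
n\|\Delta h\|^2\le\varphi n\|\Delta\hat w\|^2\le C\|v-\Delta\psi\|^2\le C(Q+\|v\|^2),
\]
which is \eqref{eq:curv}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range} in case (iii)]
Take a point of $\cU$ at which $(\psi,h)$, and hence $\hat w$, is differentiable. If $k\notin\cE$, the strict inequality $|(M^\top\psi)_k|<\lambda\sqrt n$ persists in a neighborhood by continuity, so $\hat w_k=0$ in that neighborhood. Therefore $I_n-V=M\,\partial\hat w/\partial\eps$ has rank at most $|\cE|$. Its operator norm is at most $2$, and so $n-\Tr V\le2|\cE|\le\kappa n\le n/9$.
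\end{proof}

\end{document}
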